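\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Classification of solutions of boundary sinh-Gordon equations in the disk and the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the explicit solutions found by Bryan and Vogelius are the only nontrivial harmonic functions in the disk with $\partial_\nu u=\lambda\sinh u$. More generally, for $\alpha\beta\neq0$ we find all harmonic functions of sublinear growth in the half-plane with $\partial_\nu u=\alpha e^u+\beta e^{-u}+\gamma$, and we count the solutions of the associated mean field equation for every pair of positive masses. The proof rests on a Schwarz type lemma for two inner functions built from the solution.
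\end{abstract}

\section{Introduction}
Let $D\subset\C$ be the unit disk, with outward normal $\nu$. For $\lambda>0$ the problem
\begin{eqnarray}\label{Disk}
\left\{ \begin{array}{ll}
\Delta u=0 &\text{in } D\\
\partial_\nu u=\lambda\sinh u &\text{on }\partial D
\end{array} \right.
\end{eqnarray}
originates in the Butler--Volmer law of corrosion modeling, see Vogelius and Xu \cite{VX}. On general planar domains, Kavian and Vogelius \cite{KV} obtained infinitely many solutions by variational methods. Their behavior as $\lambda\to0$ was studied in \cite{KV, MV}, and concentrating solutions were constructed by D\'avila, del Pino, Musso and Wei \cite{DPMW}. The model for these results is an explicit family in the disk, discovered by Bryan and Vogelius. In our normalization it reads as follows. \\ \\
{\bf Theorem A.} (\cite{BV}) \textit{For every integer $k>\lambda$ and every $\theta\in\R$ the function
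\begin{equation}\label{BVsol}
u(\zeta)=2\ln\left|\frac{1+\mu e^{i\theta}\zeta^k}{1-\mu e^{i\theta}\zeta^k}\right|, \qquad \mu=\sqrt{\frac{k-\lambda}{k+\lambda}},
\end{equation}
solves \eqref{Disk}.} \\ \\
These are the branches that bifurcate from $u=0$ at the Steklov eigenvalues. Whether the list is complete is a question that goes back to \cite{BV}, and to our knowledge it has remained open. We answer it with no assumption on the symmetry, the energy or the Morse index of the solution.

\begin{theorem}\label{MainDisk}
Let $\lambda>0$ and let $u\in C^2(D)\cap C^1(\overline D)$ solve \eqref{Disk}. Then either $u\equiv0$, or $u$ is given by \eqref{BVsol} for some integer $k>\lambda$ and some $\theta\in\R$.
\end{theorem}

Theorem \ref{MainDisk} is a periodic case of a Liouville theorem in the half-plane $\HH=\{z=x+iy:\ y>0\}$ for the problem
\begin{eqnarray}\label{Half}
\left\{ \begin{array}{ll}
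\Delta u=0 &\text{in } \HH\\
-u_y=f(u):=\alpha e^u+\beta e^{-u}+\gamma &\text{on }\partial \HH=\R,
\end{array} \right.
\end{eqnarray}
where $\alpha,\beta,\gamma\in\R$ and $\alpha\beta\neq0$. We first describe the solutions. The function $f$ has at most one zero $u_0$ with $f'(u_0)>0$ (see Section 2). When there is one, put
\begin{equation}\label{spm}
s_+=\alpha e^{u_0},\qquad s_-=\beta e^{-u_0},\qquad \delta=s_+-s_-=f'(u_0).
\end{equation}
Call a real number $k\geq0$ \textit{admissible} if $\alpha\beta(\delta-k)>0$. For admissible $k$, define $\tau$ and $a$ by
\begin{equation}\label{tau}
4\alpha\beta\sinh^2\frac{\tau}{2}=\delta^2-k^2,\qquad \alpha\tau>0,\qquad a=s_+e^{\tau}-s_-,
\end{equation}
and let
\begin{equation}\label{Uk}
U_k=u_0-\tau+2\ln\left|\frac{T_k+ie^{\tau}}{T_k+i}\right|,\qquad
T_k(z)=\left\{ \begin{array}{ll}
\frac{a}{k}\tan\frac{kz}{2} &\text{if } k>0\\[1mm]
\frac{az}{2} &\text{if } k=0.
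\end{array} \right.
\end{equation}

\begin{theorem}\label{MainHalf}
Let $\alpha\beta\neq0$. Assume that $u\in C^2(\HH)\cap C^1(\overline\HH)$ is a nonconstant solution of \eqref{Half} with
\begin{equation}\label{growth}
u(z)=o(|z|)\ \ \hbox{as}\ \ |z|\to\infty.
\end{equation}
Then $f$ has a zero $u_0$ with $f'(u_0)>0$, and $u(z)=U_k(z-x_0)$ for some admissible $k$ and some $x_0\in\R$. Conversely, each of these functions is a bounded nonconstant solution of \eqref{Half}.
\end{theorem}

In particular, every solution of sublinear growth is bounded and is even about some vertical line. If $\alpha\beta<0$ it is periodic. If $\alpha\beta>0$ it is periodic or a translate of the solitary wave $U_0$. Condition \eqref{growth} cannot be relaxed to $u=O(|z|)$, since $c-f(c)y$ solves \eqref{Half} for every $c\in\R$.

As a consequence we can solve completely the mean field equation with two masses
\begin{eqnarray}\label{MeanField}
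\left\{ \begin{array}{ll}
\Delta u=0 &\text{in } D\\
\partial_\nu u=\rho_1\frac{e^u}{\int_{\partial D}e^u}-\rho_2\frac{e^{-u}}{\int_{\partial D}e^{-u}}-\frac{\rho_1-\rho_2}{2\pi} &\text{on }\partial D.
\end{array} \right.
\end{eqnarray}

\begin{corollary}\label{CorMeanField}
Let $\rho_1,\rho_2>0$. Up to rotations and additive constants, the nonconstant solutions $u\in C^2(D)\cap C^1(\overline D)$ of \eqref{MeanField} are in one-to-one correspondence with the integers $k$ such that
\begin{equation}\label{range}
\max\{\rho_1,\rho_2\}<2\pi k<\rho_1+\rho_2.
\end{equation}
In particular, all solutions are constant if and only if there is no such integer.
\end{corollary}

We also obtain all blow-up patterns of \eqref{Disk} with bounded total flux.

\begin{corollary}\label{CorBlowUp}
Let $u_j\not\equiv0$ solve \eqref{Disk} with $\lambda=\lambda_j\to0^+$, and assume that $\int_{\partial D}|\partial_\nu u_j|$ is bounded. Then there are an integer $k\geq1$ and a point $p\in\partial D$ such that, along a subsequence,
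\[\partial_\nu u_j\rightharpoonup 2\pi\sum_{l=0}^{2k-1}(-1)^l\delta_{p_l},\qquad p_l=pe^{i\pi l/k},\]
in the sense of measures.
\end{corollary}

The closest earlier results are those of Amick and Toland \cite{AT} and of Toland \cite{To}. They found all bounded solutions in the half-plane when $f$ is replaced by the Benjamin--Ono nonlinearity $u^2-u$ and by the Peierls--Nabarro nonlinearity $\sin u$, respectively. The case $\beta=\gamma=0$, which we exclude, is conformally invariant, and its solutions of finite mass are known, see \cite{LZ, Ou, GM}. Problem \eqref{Half} has no such invariance, and its flux changes sign. The content of our theorems is that the lists are complete. Checking the formulas is elementary.

For $\beta=\gamma=0$ the function $\exp(i\int\alpha e^u dx)$ is the boundary value of the classical developing map, see \cite{GM, DMR}. We use one such function for each of the two exponentials in \eqref{Half}. The resulting pair solves a linear system with holomorphic coefficients, so it extends to $\HH$. After a suitable normalization both extensions are inner functions, and they have the same critical points. A half-plane version of a theorem of Nehari and Heins (Proposition \ref{Schwarz}) then shows that they differ by a M\"obius transformation. This reduces \eqref{Half} to a Riccati equation with constant coefficients.

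\section{Preliminaries}

In this section we recall the facts from function theory that we need, and we verify that the functions $U_k$ are solutions. We begin with the Phragm\'en--Lindel\"of principle, see \cite{Ah, PW}. It will be applied in the half-plane ($\kappa=1$) and in quadrants ($\kappa=2$). \\ \\
{\bf Theorem B.} \textit{Let $S$ be a sector of opening $\pi/\kappa$ and let $w$ be subharmonic in $S$. Assume that $\limsup w\leq c$ at every finite boundary point and that $w^+(z)=o(|z|^\kappa)$ as $|z|\to\infty$. Then $w\leq c$ in $S$.} \\

For a holomorphic map $A$ from a domain into $D$, write
\[\sigma_A=\frac{|A'|}{1-|A|^2}\]
for the pull-back of the Poincar\'e metric. A direct computation gives
\begin{equation}\label{curv}
-\Delta\ln(1-|A|^2)=4\sigma_A^2.
\end{equation}
The next statement is the uniqueness part of Liouville's representation theorem. \\ \\
{\bf Theorem C.} \textit{Let $A$ and $B$ be nonconstant holomorphic maps from a domain into $D$. If $\sigma_A\equiv\sigma_B$, then $B=M\circ A$ for a conformal automorphism $M$ of $D$.} \\ \\
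Indeed, near a point where $A'\neq0$ the map $B\circ A^{-1}$ is an orientation preserving local isometry of the Poincar\'e metric. It is therefore the restriction of an automorphism, and the identity theorem applies.

We now turn to the explicit solutions. Let
\begin{equation}\label{q}
q(s)=s^2+\gamma s+\alpha\beta, \ \ \hbox{so that}\ \ \alpha e^tf(t)=q(\alpha e^t).
\end{equation}
If $f(u_0)=0$, then $\alpha e^{u_0}$ and $\beta e^{-u_0}$ have sum $-\gamma$ and product $\alpha\beta$, so they are the two roots of $q$. The condition $f'(u_0)>0$ says that $\alpha e^{u_0}$ is the larger root, and this determines $u_0$.

\begin{proposition}\label{Explicit}
Assume that $f(u_0)=0<f'(u_0)$ and let $k$ be admissible. Then $U_k$ is a bounded nonconstant solution of \eqref{Half}, smooth in $\overline\HH$. If $k=0$ it is not periodic in $x$. If $k>0$ its least period is $2\pi/k$, and
\begin{equation}\label{masses}
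\int_0^{2\pi/k}(\alpha e^{U_k}-s_-)\,dx=\int_0^{2\pi/k}(s_+-\beta e^{-U_k})\,dx=2\pi.
\end{equation}
\end{proposition}
{\bf Proof.} Write $T=T_k$ and $b=s_+e^{-\tau}-s_-$. Since $s_+\tau>0$, we have $a>\delta>0$. Moreover
\begin{equation}\label{ab}
ab=(s_+-s_-)^2-4s_+s_-\sinh^2\frac{\tau}{2},
\end{equation}
which equals $k^2$ by \eqref{tau}. Hence
\begin{equation}\label{Riccati}
2T'=a+bT^2.
\end{equation}
The function $T$ maps $\overline\HH$ into $\overline\HH\cup\{\infty\}$. Therefore $(T+ie^\tau)/(T+i)$ is holomorphic near $\overline\HH$, and it maps $\overline\HH$ into the closed disk whose diameter is the segment from $1$ to $e^\tau$. Thus $U_k$ is bounded, and it is the real part of
\[F=u_0-\tau+2\log\frac{T+ie^\tau}{T+i},\]
which is holomorphic near $\overline\HH$. On $\R$, away from the poles of $T$, we have
\begin{equation}\label{E}
E:=e^{U_k-u_0}=\frac{T^2+e^{2\tau}}{e^\tau(T^2+1)},\qquad s_+E-s_-=\frac{a+bT^2}{1+T^2}=\frac{2T'}{1+T^2}.
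\end{equation}
Consequently
\begin{eqnarray*}
-\partial_yU_k={\rm Im}\,F'&=&2T'\left(\frac{1}{T^2+1}-\frac{e^\tau}{T^2+e^{2\tau}}\right)\\
&=&(s_+E-s_-)(1-E^{-1})=f(U_k).
\end{eqnarray*}
By continuity this holds on all of $\R$. Since $\tau\neq0$, we have $E=e^\tau$ exactly at the zeros of $T$, which gives the assertions about periodicity. By \eqref{E}, the first integral in \eqref{masses} is the increment of $2\arctan T$ over a period, which is $2\pi$. The difference of the two integrals is the integral of $f(U_k)=\partial_x{\rm Im}\,F$ over a period. It vanishes because $F$ is periodic. \hfill $\Box$

\section{A Schwarz type lemma}

Let $\mathcal I$ be the class of holomorphic maps $A:\HH\to D$ such that $A\in C^1(\overline\HH)$, $|A|=1$ on $\R$, and
\[\ln^+|A'(z)|=o(|z|)\ \ \hbox{as}\ \ |z|\to\infty.\]
We start with the boundary behavior of these maps.

\begin{lemma}\label{Boundary}
Let $A\in\mathcal I$. Then $h_A=(1-|A|^2)/y$ extends to a positive continuous function on $\overline\HH$. Moreover $h_A=2|A'|$ on $\R$, and $\ln h_A=o(|z|)$ as $|z|\to\infty$.
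\end{lemma}
{\bf Proof.} The formula
\[h_A(x+iy)=-\int_0^1(\partial_y|A|^2)(x+ity)\,dt\]
gives the continuous extension. It also gives
\begin{equation}\label{hupper}
h_A(z)\leq2\max\{|A'(z')|:\ z'\in\overline\HH,\ |z'|\leq|z|\}.
\end{equation}
On $\R$ we have $\partial_x|A|^2=0$ and $|\nabla|A|^2|=2|A'|$. Since $h_A\geq0$, it follows that $h_A=2|A'|$ there.

For a lower bound, let $r=|z-i|/|z+i|$ and $r_0=|A(i)|<1$. By the Schwarz--Pick lemma, $|A(z)|\leq(r+r_0)/(1+rr_0)$. Hence
\[1-|A(z)|^2\geq\frac{1-r_0}{1+r_0}(1-r^2)=\frac{1-r_0}{1+r_0}\cdot\frac{4y}{|z+i|^2}.\]
Thus $h_A\geq c|z+i|^{-2}$ on $\overline\HH$ for some $c>0$. Together with \eqref{hupper} this proves the lemma. \hfill $\Box$ \\

Two finite Blaschke products with the same critical points in $D$ differ by an automorphism of $D$. This goes back to Nehari \cite{Ne} and Heins \cite{He}, see also \cite{KRR}. The same comparison of pull-back metrics gives the following version, which allows infinitely many critical points.

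\begin{proposition}\label{Schwarz}
Let $A,B\in\mathcal I$. Assume that
\[|A'|=e^g|B'|\ \ \hbox{in}\ \ \overline\HH,\]
where $g\in C(\overline\HH)$ is harmonic in $\HH$ and $g=o(|z|)$ as $|z|\to\infty$. Then $B=M\circ A$ for a conformal automorphism $M$ of $D$.
\end{proposition}
{\bf Proof.} Define
\[w=g+\ln h_B-\ln h_A=g+\ln(1-|B|^2)-\ln(1-|A|^2).\]
This function is smooth in $\HH$, and $\sigma_A=e^w\sigma_B$. By \eqref{curv},
\[\Delta w=4(\sigma_A^2-\sigma_B^2)=4\sigma_B^2(e^{2w}-1).\]
So $w$ is subharmonic where it is positive and superharmonic where it is negative. Hence $|w|$ is subharmonic in $\HH$. By Lemma \ref{Boundary}, $w$ is continuous on $\overline\HH$, vanishes on $\R$, and is $o(|z|)$ at infinity. Theorem B gives $w\equiv0$, that is, $\sigma_A\equiv\sigma_B$. Maps in $\mathcal I$ are not constant, so Theorem C applies. \hfill $\Box$

\section{Proof of the main results}

In the next three lemmas $u$ satisfies the hypotheses of Theorem \ref{MainHalf}. We set
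\[\omega(R)=\max\{|u(z)|:\ z\in\overline\HH,\ |z|\leq R\},\]
so that $\omega(R)=o(R)$. Let $v$ be a harmonic conjugate of $u$ and put $F=u+iv$. Then $F\in C^1(\overline\HH)$, $|F'|=|\nabla u|$, and the boundary condition becomes
\begin{equation}\label{conj}
v_x=f(u)\ \ \hbox{on}\ \ \R.
\end{equation}

\begin{lemma}\label{Roots}
The roots of the polynomial $q$ in \eqref{q} are real.
\end{lemma}
{\bf Proof.} Otherwise $f$ has no zero, by \eqref{q}. Since $|f(t)|\to\infty$ as $|t|\to\infty$, the function $f$ then has a fixed sign and $|f|\geq c>0$. Choose a smooth radial function $\eta\geq0$ with $\eta=1$ for $|z|\leq1$ and $\eta=0$ for $|z|\geq2$, and let $\eta_R(z)=\eta(z/R)$. As $\partial_y\eta_R=0$ on $\R$, Green's formula gives
\[2cR\leq\left|\int_\R f(u)\eta_R\,dx\right|=\left|\int_\HH u\,\Delta\eta_R\right|\leq C\omega(2R).\]
This contradicts \eqref{growth}. \hfill $\Box$ \\

From now on $s_-\leq s_+$ denote the roots of $q$, and $\delta=s_+-s_-\geq0$. We shall see at the end that this agrees with \eqref{spm}. Note that $s_++s_-=-\gamma$ and $s_+s_-=\alpha\beta\neq0$.

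\begin{lemma}\label{System}
There are $A,B\in C^1(\overline\HH)$, holomorphic in $\HH$, such that
\begin{equation}\label{bdry}
|A|=|B|=1\ \ \hbox{and}\ \ e^FB=e^uA\ \ \hbox{on}\ \ \R,
\end{equation}
and
\begin{equation}\label{system}
A'=i(\alpha e^FB-s_-A),\qquad B'=i(s_+B-\beta e^{-F}A)\ \ \hbox{in}\ \ \overline\HH.
\end{equation}
Moreover
\begin{equation}\label{critical}
\alpha e^FB'=s_+A'\ \ \hbox{in}\ \ \overline\HH.
\end{equation}
\end{lemma}
{\bf Proof.} For $x\in\R$ define
\[A(x)=\exp\left(i\int_0^x(\alpha e^{u(t)}-s_-)\,dt\right),\qquad B(x)=e^{-iv(x)}A(x).\]
Then \eqref{bdry} holds. By \eqref{conj},
\[A'=i(\alpha e^u-s_-)A,\qquad B'=i(\alpha e^u-s_--f(u))B=i(s_+-\beta e^{-u})B.\]
Since $e^uA=e^FB$ and $e^{-u}B=e^{-F}A$, this is \eqref{system} on $\R$.

Write \eqref{system} as $Y'=L(z)Y$ with $Y=(A,B)^T$. The matrix $L$ is holomorphic in $\HH$ and continuous on the convex set $\overline\HH$. Consider the equation
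\[Y(z)=Y(0)+\int_{[0,z]}L(z')Y(z')\,dz'.\]
Its Picard iterates are holomorphic in $\HH$, continuous on $\overline\HH$, and converge uniformly on bounded sets. The limit solves \eqref{system}, and hence belongs to $C^1(\overline\HH)$. By uniqueness for linear ordinary differential equations, it agrees on $\R$ with the pair defined above.

Finally, since $\alpha\beta=s_+s_-$,
\[\alpha e^FB'=i(s_+\alpha e^FB-s_+s_-A)=s_+A'.\]
\hfill $\Box$ \\

So far the two roots could have been interchanged. Their order matters in the next lemma.

\begin{lemma}\label{Inner}
The functions $A$ and $B$ belong to $\mathcal I$.
\end{lemma}
{\bf Proof.} The first equation in \eqref{system} reads
\begin{equation}\label{BfromA}
A'+is_-A=i\alpha e^FB.
\end{equation}
Differentiating it and using \eqref{critical}, we find $A''=i\delta A'+F'(A'+is_-A)$. Thus, along vertical lines,
\[\partial_yA=iA',\qquad \partial_yA'=-\delta A'+iF'(A'+is_-A).\]
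For $0<\epsilon\leq1$ let $N_\epsilon=\epsilon|A|+|A'|$, which is locally Lipschitz in $\HH$. Since $\delta\geq0$, on each vertical line we have
\begin{equation}\label{Gronwall}
\partial_yN_\epsilon\leq(\epsilon+C_\epsilon|F'|)N_\epsilon\ \ \hbox{for a.e.}\ y>0,\qquad C_\epsilon=1+\frac{|s_-|}{\epsilon}.
\end{equation}
The gradient estimate for $u$ in the disk of radius $y$ centered at $z$ gives
\begin{equation}\label{gradient}
|F'(z)|\leq\frac{2\omega(2|z|)}{y}.
\end{equation}

We first look at the imaginary axis. By \eqref{gradient}, $F'(iy)\to0$ as $y\to\infty$. Hence \eqref{Gronwall} gives $N_\epsilon(iy)=O(e^{2\epsilon y})$ for every $\epsilon$. Using \eqref{BfromA} and \eqref{growth} to estimate $B$, we conclude that
\begin{equation}\label{axis}
\ln^+|A(iy)|+\ln^+|B(iy)|=o(y)\ \ \hbox{as}\ \ y\to\infty.
\end{equation}

Next we prove a cruder bound in the whole half-plane. Let $R\geq1$, $|z|\leq R$ and $m=1+\omega(2R)$. Below $C$ depends only on $\alpha,\beta,\gamma$. On the vertical segment from $x$ to $z$ the coefficients of \eqref{system} are bounded by $Ce^m$, and $|A(x)|=|B(x)|=1$. Therefore
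\[|A|+|B|\leq C\ \ \hbox{and}\ \ N_1\leq Ce^m\ \ \hbox{if}\ \ y\leq e^{-m}.\]
If $y>e^{-m}$, we integrate \eqref{Gronwall} with $\epsilon=1$ from $e^{-m}$ to $y$. By \eqref{gradient} we obtain
\[\ln^+N_1(z)\leq C+m+R+Cm(m+\ln R).\]
Since $m=o(R)$, the right-hand side is $o(R^2)$. Using \eqref{BfromA} again,
\begin{equation}\label{crude}
\ln^+|A(z)|+\ln^+|B(z)|=o(|z|^2)\ \ \hbox{as}\ \ |z|\to\infty.
\end{equation}

Now fix $\epsilon>0$ and consider the subharmonic function $w=\ln|A|-\epsilon y$. It vanishes on $\R$, and by \eqref{axis} it is bounded above on the positive imaginary axis. By \eqref{crude} and Theorem B with $\kappa=2$, it is bounded above in each of the two quadrants of $\HH$. Theorem B with $\kappa=1$ then gives $w\leq0$. Letting $\epsilon\to0$ we get $|A|\leq1$. In the same way $|B|\leq1$.

Suppose that $A$ is constant. Then $\alpha e^u=s_-$ on $\R$, by \eqref{bdry} and \eqref{system}. So $u$ is constant on $\R$, and by \eqref{growth} and Theorem B applied to $\pm u$ it is constant in $\HH$. This contradicts our assumption. Hence $A$ is not constant, and by \eqref{critical} neither is $B$. By the maximum principle both map $\HH$ into $D$. Finally, \eqref{system} now gives $|A'|+|B'|\leq Ce^{|u|}$, so $A,B\in\mathcal I$. \hfill $\Box$ \\ \\
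We can now classify the solutions in the half-plane. \\ \\
{\bf Proof of Theorem \ref{MainHalf}.} The converse statement is contained in Proposition \ref{Explicit}. Let $u$ be a nonconstant solution satisfying \eqref{growth}, and let $A,B$ be as above. By \eqref{critical} and Lemma \ref{Inner}, Proposition \ref{Schwarz} applies with $g=u+\ln|\alpha/s_+|$. Thus
\[B=M\circ A,\qquad M(\zeta)=e^{i\theta}\frac{\zeta-p}{1-\bar p\zeta},\]
for some $p\in D$ and $\theta\in\R$. If we multiply $A$ and $B$ by the same unimodular constant, then \eqref{bdry}--\eqref{critical} are preserved and $p$ is multiplied by that constant. So we may assume that $p$ is real and $s_+p\leq0$.

Since $A'\not\equiv0$, equation \eqref{critical} becomes $\alpha e^FM'(A)=s_+$. Hence, in $\overline\HH$,
\begin{equation}\label{uA}
e^u=\left|\frac{s_+}{\alpha}\right|\frac{|1-pA|^2}{1-p^2},\qquad
\alpha e^FB=s_+\frac{(A-p)(1-pA)}{1-p^2}.
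\end{equation}
On $\R$ we divide the second identity by $A$ and use \eqref{bdry}. This gives $\alpha e^u=s_+|1-pA|^2/(1-p^2)$, so $s_+/\alpha>0$. Put $u_0=\ln(s_+/\alpha)$. Then $f(u_0)=0$ by \eqref{q}, and \eqref{spm} holds. Since $u$ is not constant, $p\neq0$, and we can write
\[\frac{1-p}{1+p}=e^\tau\ \ \hbox{with}\ \ s_+\tau>0,\ \ \alpha\tau>0.\]

Let $T=i(1-A)/(1+A)$. This is a nonconstant holomorphic map of $\HH$ into $\HH$. It is real at those points of $\R$ where $A\neq-1$, and such points exist because $A'\neq0$ on $\R$ by Lemma \ref{Boundary}. We have
\[A=-\frac{T-i}{T+i},\quad 1-pA=(1+p)\frac{T+ie^\tau}{T+i},\quad A-p=-(1+p)\frac{T-ie^\tau}{T+i}.\]
So the first identity in \eqref{uA} takes the form
\begin{equation}\label{uT}
u=u_0-\tau+2\ln\left|\frac{T+ie^\tau}{T+i}\right|.
\end{equation}
Now insert the second identity in \eqref{uA} into the first equation of \eqref{system}. Since $A'=-2iT'/(T+i)^2$, we obtain
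\[2T'=a+bT^2,\qquad a=s_+e^\tau-s_-,\quad b=s_+e^{-\tau}-s_-.\]
Here $a>\delta\geq0$, because $s_+\tau>0$.

We claim that $b\geq0$. Otherwise let $c=\sqrt{-a/b}>0$. The function $Q=(T-c)/(T+c)$ maps $\HH$ into $\HH$ and satisfies $Q'=bcQ$. Thus $Q$ is a constant multiple of $e^{bcz}$. But such a function takes real values on the positive imaginary axis, a contradiction.

Put $k=\sqrt{ab}\geq0$. By \eqref{ab},
\[4\alpha\beta\sinh^2\frac\tau2=\delta^2-k^2.\]
If $\delta=0$, then $\alpha\beta=s_+^2>0$ and this identity fails. Hence $f'(u_0)=\delta>0$. The same identity shows that $k$ is admissible and that $\tau$ and $a$ are given by \eqref{tau}. The nonconstant solutions of $2T'=a+bT^2$ are the functions $T_k(z-z_0)$ with $z_0\in\C$. Now $T_k$ takes real values only on $\R$, while $T$ is real at some point of $\R$. So $z_0$ is real, and \eqref{uT} gives $u(z)=U_k(z-z_0)$. \hfill $\Box$ \\ \\
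{\bf Proof of Theorem \ref{MainDisk}.} The only constant solution is $u\equiv0$. If $u$ is not constant, then $u(e^{iz})$ is a bounded, nonconstant, $2\pi$-periodic solution of \eqref{Half} with $\alpha=-\beta=\lambda/2$ and $\gamma=0$. Here $u_0=0$, $s_\pm=\pm\lambda/2$ and $\delta=\lambda$. By Theorem \ref{MainHalf}, after a rotation we have $u(e^{iz})=U_k(z)$ with $k>\lambda$. By Proposition \ref{Explicit}, $k$ is an integer.

From \eqref{tau} we get $k=\lambda\cosh(\tau/2)$ and $a/k=e^{\tau/2}$, with $\tau>0$. Writing $\zeta=e^{iz}$, we find
\[T_k=ie^{\tau/2}\,\frac{1-\zeta^k}{1+\zeta^k},\qquad
\frac{T_k+ie^\tau}{T_k+i}=e^{\tau/2}\,\frac{1+\mu\zeta^k}{1-\mu\zeta^k},\qquad \mu=\tanh\frac\tau4.\]
Since $\tanh^2(\tau/4)=(k-\lambda)/(k+\lambda)$, formula \eqref{Uk} becomes \eqref{BVsol}. \hfill $\Box$ \\ \\
{\bf Proof of Corollary \ref{CorMeanField}.} Let $u$ be a nonconstant solution of \eqref{MeanField}. Then $u(e^{iz})$ solves \eqref{Half} with
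\[\alpha=\frac{\rho_1}{\int_{\partial D}e^u}>0,\qquad \beta=-\frac{\rho_2}{\int_{\partial D}e^{-u}}<0,\qquad \gamma=\frac{\rho_2-\rho_1}{2\pi}.\]
As before, after a rotation $u(e^{iz})=U_k(z)$ for an integer $k>\delta$. By \eqref{masses},
\begin{equation}\label{rho}
\rho_1=2\pi(k+s_-),\qquad \rho_2=2\pi(k-s_+).
\end{equation}
In view of \eqref{rho}, the inequalities $s_-<0<s_+$ and $s_+-s_-<k$ are equivalent to \eqref{range}. Moreover $k$ determines $s_\pm$ by \eqref{rho}, and $U_k-u_0$ depends only on $k$ and $s_\pm$. So each $k$ gives at most one solution, up to rotations and additive constants.

Conversely, let $k$ satisfy \eqref{range} and define $s_\pm$ by \eqref{rho}. Take $\alpha=s_+$, $\beta=s_-$ and $\gamma=-s_+-s_-=(\rho_2-\rho_1)/2\pi$. Then $u_0=0$ and $k$ is admissible. Since $T_k$ is a M\"obius function of $e^{ikz}$, we have $U_k(z)=u(e^{iz})$ for a function $u$ that is harmonic near $\overline D$. By \eqref{masses}, $\alpha\int_{\partial D}e^u=\rho_1$ and $-\beta\int_{\partial D}e^{-u}=\rho_2$, so $u$ solves \eqref{MeanField}. Different values of $k$ give different least periods. \hfill $\Box$ \\ \\
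{\bf Proof of Corollary \ref{CorBlowUp}.} By Theorem \ref{MainDisk}, $u_j$ has the form \eqref{BVsol} with parameters $k_j,\theta_j,\mu_j$. From \eqref{masses} and the inequality $e^t\leq2|\sinh t|+1$ we get
\[4\pi k_j=\lambda_j\int_{\partial D}(e^{u_j}+1)\leq2\int_{\partial D}|\partial_\nu u_j|+4\pi\lambda_j.\]
So along a subsequence $k_j=k$, $e^{i\theta_j}\to e^{i\theta}$ and $\mu_j\to1$. Differentiating \eqref{BVsol}, we find on $\partial D$
\[\partial_\nu u_j=k\,\frac{1-\mu_j^2}{|1-\mu_je^{i\theta_j}\zeta^k|^2}-k\,\frac{1-\mu_j^2}{|1+\mu_je^{i\theta_j}\zeta^k|^2}.\]
This is a difference of two Poisson kernels in the variable $\zeta^k$. The first concentrates mass $2\pi$ at each root of $e^{i\theta}\zeta^k=1$, and the second concentrates mass $2\pi$ at each root of $e^{i\theta}\zeta^k=-1$. \hfill $\Box$

\end{document}
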